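\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\cat}{{}^\frown}
\newcommand{\Seq}[1]{\langle #1 \rangle}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Vb}{\mathbf{V}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Zc}{\mathcal{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Minimal Orders at Singular Cardinals]{Minimal Linear Orders and Galvin's Class at Singular Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Cc$ consist of the linear orders which are not countable unions of well ordered sets, although each of their uncountable suborders contains $\omega_1$. Relative to large cardinals, we show that the following can hold together with $\aleph_\omega$ a strong limit. Some linear order of density $\aleph_\omega$ and size $\aleph_{\omega+1}$ embeds into all of its suborders of size $\aleph_{\omega+1}$. Every member of $\Cc$ of size $\aleph_{\omega+1}$ contains either $\omega_{\omega+1}$ or one of $2^{\aleph_0}$ fixed members of $\Cc$ of that size, and this number is optimal. In a second model, $\Cc$ has a minimal element whose density is singular and smaller than its size.
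\end{abstract}
\maketitle

\section{Introduction}

Call a linear order \emph{$\sigma$-well ordered} if countably many well ordered subsets cover it. The classical orders without this property are $\omega_1^*$ (the reverse of $\omega_1$), the uncountable sets of reals and the Aronszajn lines. Galvin asked whether every other example contains one of these. Baumgartner \cite{newclass} showed that it need not. The class $\Cc$ of non-$\sigma$-well ordered orders in which every uncountable suborder contains $\omega_1$ is nonempty. This leaves the problem of finding a basis for $\Cc$, and the following question of Galvin.

\begin{question}[\cite{newclass}, Problem 4]\label{galvin}
Is there an $L\in\Cc$ which embeds into every $L'\subseteq L$ such that $L'\in\Cc$ and $|L'|=|L|$? Such an $L$ is called a minimal element of $\Cc$.
\end{question}

The model for both problems is the theory of sets of reals of size $\aleph_1$.

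\begin{thm}[\cite{BA}]\label{BA}
It is consistent that all $\aleph_1$-dense sets of reals are isomorphic. In that case every set of reals of size $\aleph_1$ embeds into every uncountable set of reals.
\end{thm}
\noindent
This is one ingredient of Moore's five element basis for the uncountable linear orders \cite{five}. For $\Cc$, Lamei Ramandi proved the following.

\begin{thm}[\cite{LR}]\label{LR}
It is consistent that $\Cc$ has a minimal element of size $\aleph_1$.
\end{thm}
\noindent
By earlier work of Ishiu and Moore \cite{IM}, no such element exists under $\mathrm{PFA}^+$.

Above $\aleph_1$, minimal orders were constructed by Cummings, Eisworth and Moore \cite{CEM} and by Shalev \cite{shalev}. Their orders are higher Aronszajn lines, so they have density equal to their size. Lamei Ramandi \cite{kurepa} forced a minimal Kurepa line, which has density $\aleph_1$. Inside $\Cc$, analogues of sets of reals appear at singular densities. Todorcevic \cite{walks} obtained examples from the square principle, and Cummings weakened the hypothesis.

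\begin{thm}[\cite{SSL}]\label{SSL}
Assume $\lambda$ is singular of countable cofinality and $\square^*_\lambda$ holds. Then there is a linear order of size $\lambda^+$ and density $\lambda$ whose smaller suborders are all $\sigma$-well ordered.
\end{thm}
\noindent
Orders of density $\lambda$ cannot be avoided in the basis problem. An order of size $\lambda^+$ which contains neither $\omega_1^*$ nor $\lambda^+$ always has a suborder of size $\lambda^+$ and density at most $\lambda$ (Lemma \ref{reduce}). It is therefore natural to ask for minimality and basis theorems at a singular density. We prove both.

\begin{thm}\label{main}
Assume there is a supercompact cardinal with a Mahlo cardinal above it. Then there is a forcing extension in which $\lambda=\aleph_\omega$ is a strong limit cardinal and the following hold.
\begin{enumerate}
\item There is a linear order of size $\lambda^+$ and density $\lambda$ which embeds into each of its suborders of size $\lambda^+$.
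\item There are orders $X_A\in\Cc$ of size $\lambda^+$ and density $\lambda$, indexed by the infinite sets $A\subseteq\omega$, with the following property. If a linear order of size $\lambda^+$ omits $\nu^*$ for some $\nu<\lambda$, then it contains $\lambda^+$ or some $X_A$.
\end{enumerate}
\end{thm}

\begin{thm}\label{second}
Under the same assumption, there is a forcing extension in which $\lambda=\aleph_{\omega^2}$ is a strong limit cardinal, (1) and (2) hold, and $\Cc$ has an element of size $\lambda^{+\omega}$ and density $\lambda$ which embeds into each of its suborders of size $\lambda^{+\omega}$.
\end{thm}

Part (1) is the analogue at $\aleph_\omega$ of the minimality given by Theorem \ref{BA}. If $2^\lambda=\lambda^+$, the diagonalization of Dushnik and Miller \cite{DM} refutes it. So (1) implies the failure of the singular cardinals hypothesis, and some large cardinal assumption is necessary. The order we construct for (1) is minimal among orders of its own size, but it contains the real line and so is not in $\Cc$.

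Part (2) gives a basis of size $2^{\aleph_0}$ for the orders of size $\aleph_{\omega+1}$ which omit $\omega_1^*$. By Proposition \ref{optimal}, no model of ZFC has a smaller one.

Theorem \ref{second} answers Question \ref{galvin} in a different way from Theorem \ref{LR}. One can enlarge a minimal element of size $\aleph_1$ by appending a cardinal, but the result is well ordered outside a set of size $\aleph_1$. In our example all suborders of size at most $\lambda$ are $\sigma$-well ordered, and none of the larger ones is.

Theorems \ref{BA} and \ref{LR} are proved by iterations which add one embedding at a time. We obtain all the embeddings from a single Prikry forcing, using a normal measure whose ultrapower is unusually close to the universe. Ultrapowers which contain all subsets of $\kappa^+$ were first constructed by Cummings \cite{strong}; see also \cite{HH}. We need a stronger property, which we get by Woodin's method of altering a generic filter (see \cite{handbook}). The tree in Section \ref{generic} and its frozen cones are adapted from \cite{CEM}. The use of cuts over small sets in Section \ref{basis} is inspired by \cite{IM}. That scales give rise to incompatible linear orders is a theme of \cite{shelah}.

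\section{Preliminaries}\label{prelim}

Products of linear orders, finite or of length $\omega$, are ordered by the first difference. For subsets of a linear order, $I<I'$ means that each element of $I$ is below each element of $I'$. A set $D\subseteq L$ is \emph{dense} if it meets $[x,y]$ whenever $x<y$, and the \emph{density} of $L$ is the least size of a dense set. An order of infinite density $\mu$ has size at most $2^\mu$, and its well ordered subsets have size at most $\mu$. A set of $\omega$-sequences with at most $\mu$ finite initial segments has density at most $\mu$. To see this, take one extension of each initial segment, together with the greatest extension if there is one.

In this section $\kappa$ is measurable and $\Theta$ is either $\kappa^+$ or $\kappa^{+\omega+1}$. For inaccessible $\gamma\le\kappa$, let $\bar\gamma=\gamma^{++}$ in the first case and $\bar\gamma=\gamma^{+\omega+2}$ in the second. Thus $\bar\kappa=\Theta^+$.

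\begin{defn}
Let $U$ be a normal measure on $\kappa$ with ultrapower map $j:\Vb\to M$. We say $U$ is \emph{$\Theta$-full} if $2^\kappa=\Theta^+$ and every subset of $j(V_\kappa)$ of size at most $\Theta$ is an element of $j(V_\kappa)$.
\end{defn}

Fix a $\Theta$-full $U$. By $\in$-induction, $H_{\Theta^+}\subseteq j(V_\kappa)$. In particular $M$ computes the cardinals up to $\Theta^+$ correctly. We write $[F]$ for $j(F)(\kappa)$. ``Almost all $\gamma$'' refers to $U$, and ``almost all $n$'' means all but finitely many $n\in\omega$.

The poset $\Col(\Theta^+,{<}j(\kappa))^M$ is $\Theta^+$-closed in $\Vb$ by fullness. Its maximal antichains in $M$ belong to $j(V_\kappa)$, which has size $\Theta^+$. So we can fix an $M$-generic filter $\Gamma\in\Vb$ for this poset. Every subset of $\Gamma$ of size at most $\Theta$ belongs to $M$, and hence its union belongs to $\Gamma$.

A \emph{constraint} is a pair $(H,F)$ such that $H\in U$ consists of inaccessibles, $F(\gamma)\in\Col(\bar\gamma,{<}\kappa)$ for $\gamma\in H$, and $[F]\in\Gamma$. We use two facts about constraints.
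\begin{enumerate}
\item[(C1)] Given constraints $(H_t,F_t)$ for $t\in V_\kappa$, there is a constraint $(H,F)$ such that $\gamma\in H_t$ and $F(\gamma)\supseteq F_t(\gamma)$ whenever $\gamma\in H$ and $t\in V_\gamma$.
\item[(C2)] Given dense open sets $O_\gamma\subseteq\Col(\bar\gamma,{<}\kappa)$, any constraint can be strengthened so that $F(\gamma)\in O_\gamma$ for all $\gamma\in H$.
\end{enumerate}
For (C1), let $[F]=\bigcup_t[F_t]$ and take a diagonal intersection. (C2) is the genericity of $\Gamma$.

The next forcing is Prikry forcing with interleaved collapses. It goes back to Magidor \cite{magidor}, and the form with a guiding filter is due to Woodin (see \cite{gitik}).

\begin{defn}
Let $\rho<\kappa$ be regular and uncountable. A \emph{stem of length $m$} is a sequence $t=\Seq{c_{-1},\gamma_0,c_0,\dots,\gamma_{m-1},c_{m-1}}$ where $\rho<\gamma_0<\dots<\gamma_{m-1}<\kappa$, the $\gamma_i$ are inaccessible, and $c_i\in\Col(\bar\gamma_i,{<}\gamma_{i+1})$. Here $\bar\gamma_{-1}$ means $\rho$ and $\gamma_m$ means $\kappa$.

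The conditions of $P_\rho$ are the triples $(t,H,F)$ where $t$ is a stem and $(H,F)$ is a constraint. We tacitly remove from $H$ all $\gamma$ with $\gamma\le\rho$ or $t\notin V_\gamma$. We let $(t',H',F')\le(t,H,F)$ if the following hold.
\begin{enumerate}
\item $t'$ is obtained from $t$ by strengthening the $c_i$ and appending finitely many pairs $(\gamma,c)$ with $\gamma\in H$ and $c\supseteq F(\gamma)$.
\item $H'\subseteq H$, and $F'(\gamma)\supseteq F(\gamma)$ for $\gamma\in H'$.
\end{enumerate}
The extension is \emph{direct} if $t$ and $t'$ have the same length. Let $P=P_{\omega_1}$.
\end{defn}

Conditions with the same stem are compatible, so $P_\rho$ has the $\kappa^+$-chain condition. The direct extension order is $\rho$-closed. For $\vec\gamma=\Seq{\gamma_0,\dots,\gamma_n}$, let
\[
Q(\vec\gamma)=\Col(\omega_1,{<}\gamma_0)\times\prod_{i<n}\Col(\bar\gamma_i,{<}\gamma_{i+1}).
\]
This is a $\sigma$-closed subset of $V_{\gamma_n}$ with the $\gamma_n$-chain condition. The conditions of $P$ whose first ordinals are $\vec\gamma$ form a poset isomorphic to $Q(\vec\gamma)\times P_{\bar\gamma_n}$. The following lemma is standard, and we include the proof for our choice of parameters.

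\begin{lem}\label{prikry}
\begin{enumerate}
\item Each statement is decided by a direct extension of any given condition of $P_\rho$.
\item Assume $\delta<\kappa$ is inaccessible, $|Q|\le\delta$, $\mu<\bar\delta$, and $\dot y$ is a $Q\times P_{\bar\delta}$-name for a subset of $\mu$. Then each condition of $P_{\bar\delta}$ has a direct extension which forces $\dot y$ to equal some $Q$-name from $\Vb$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a statement and a condition $(s,H,F)$. Say that a stem \emph{decides} if some condition with that stem decides the statement. By (C1), after strengthening $(H,F)$, the condition $(t,H,F)$ is a witness for every deciding $t$. By (C2) and the closure of the collapses, we may assume the following for $\delta\in H$ and $t\in V_\delta$: if $t\cat(\delta,c)$ decides for some $c\supseteq F(\delta)$, then $t\cat(\delta,F(\delta))$ decides. By normality, we may assume that whether and how $t\cat(\delta,F(\delta))$ decides does not depend on $\delta\in H$, as long as $t\in V_\delta$.

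Take an extension of $(s,H,F)$ of least length which decides the statement. If it is not direct, write its stem as $t\cat(\delta,c)$. Then all the stems $t\cat(\delta',F(\delta'))$ with $\delta'\in H$ and $t\in V_{\delta'}$ decide in the same way. So $(t,H,F)$ decides the statement, contrary to minimality.

For (2), use (1) and closure to decide, for all $q\in Q$ and $\xi<\mu$, whether $q$ forces $\xi\in\dot y$ over the $P_{\bar\delta}$-extension. The positive decisions form the required name.
\end{proof}

A generic filter $G\subseteq P$ determines a cofinal sequence $\Seq{\kappa_n:n\in\omega}$ in $\kappa$ and generic filters $G_n\subseteq\Col(\bar\kappa_n,{<}\kappa_{n+1})$ for $n\ge-1$. We say $G$ \emph{obeys $(H,F)$ at $n$} if $\kappa_n\in H$ and $F(\kappa_n)\in G_n$. By density, $G$ obeys each constraint at almost all $n$. In particular, a statement in $\Vb$ about almost all $\gamma$ applies to almost all $\kappa_n$.

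A condition of length $m$ belongs to $G$ exactly when its stem agrees with the $\kappa_i$ and $G_i$, and $G$ obeys its constraint at all $n\ge m$. Indeed, such a condition is compatible with every member of $G$.

By Lemma \ref{prikry}, every subset of an ordinal below $\bar\kappa_n$ lies in the extension by $Q(\kappa_0,\dots,\kappa_n)$. So $P$ adds no reals, and the uncountable cardinals below $\kappa$ in $\Vb[G]$ are $\omega_1$ and the cardinals of $\Vb$ in the intervals $[\kappa_n,\bar\kappa_n]$. Hence $\kappa$ becomes a strong limit cardinal, equal to $\aleph_\omega$ or $\aleph_{\omega^2}$ according to the choice of $\Theta$. Larger cardinals are preserved. Finally, if $\nu\le\kappa_l$ and $l<n$, then all sequences in $\kappa_n$ of length less than $\nu$ lie in the extension by $Q(\kappa_0,\dots,\kappa_l)$. So $\kappa_n^{<\nu}=\kappa_n$ in $\Vb[G]$.

\section{A Generic Linear Order and a Full Measure}\label{generic}

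In this section we prepare the model over which $P$ will be used. Let $\kappa$ be supercompact, let $\theta>\kappa$ be Mahlo, and let $\Theta$ be $\theta$ or $\theta^{+\omega+1}$. Perform Laver's preparation \cite{laver} and then add a Cohen subset of $\Theta^+$. Now $2^\Theta=\Theta^+$, $\theta$ is still Mahlo, and $\kappa$ remains supercompact after any $\kappa$-directed closed forcing. Since $\Theta$ is regular and above a supercompact cardinal, $\Theta^{<\kappa}=\Theta$.

\begin{defn}
Let $\Tbb$ be the set of functions $t:\alpha\to\omega$ with $\alpha<\theta$, and write $|t|=\alpha$. Let $s\sim t$ if $|s|=|t|$ and $|s|$ can be divided into fewer than $\kappa$ intervals on each of which $s-t$ is constant. Let $t\le s$ if $|s|\le|t|$ and $t\rest|s|\sim s$.
\end{defn}

\begin{lem}
$\Tbb$ is $\kappa$-directed closed, adds no sequences of length less than $\theta$, and keeps $\theta$ Mahlo.
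\end{lem}
\begin{proof}
Compatible conditions are comparable. Given a descending sequence $\Seq{t_i:i<\mu}$ with $\mu<\kappa$, let $t(\xi)=t_i(\xi)$ for the least $i$ with $\xi<|t_i|$. Then $t$ is a lower bound. If $t\le s$, then some $t'\sim t$ end extends $s$. So $\Tbb$ is a projection of the $\theta$-closed poset $(\Tbb,\supseteq)$, and the rest follows.
\end{proof}

Let $T\subseteq\Tbb$ be generic and call the extension $\Vb_0$. Then $T$ is closed under initial segments and contains exactly one $\sim$-class of each length. As in \cite{CEM}, for $s\in T$ and $k\in\omega$ we define the \emph{frozen cone}
\[
T[s,k]=\{t\in T: s\subseteq t \text{ and } t(\xi)\ge k \text{ whenever } |s|\le\xi<|t|\}.
\]
Each element of $T[s,k]$ has extensions in $T[s,k]$ of all greater lengths below $\theta$.

\begin{lem}\label{frozen}
In $\Vb_0$, if $T'\subseteq T$ has size $\theta$ and is closed under initial segments, then $T'$ includes a frozen cone.
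\end{lem}
\begin{proof}
Assume $b_0$ forces that $\dot T'\subseteq T$ is closed under initial segments and includes no frozen cone. For $b\le b_0$, $s\sim b\rest|s|$ and $c\in\mathbb Z$, let $b^{s,c}$ be the function on $|b|$ which equals $s$ on $|s|$ and $b+c$ elsewhere. Say $b$ \emph{handles} $(s,c)$ if $b^{s,c}$ has a negative value, or if $b$ forces some initial segment of $b^{s,c}$ out of $\dot T'$. This property passes to end extensions.

Every such $b$ has an end extension which handles $(s,c)$. We may assume $b^{s,c}$ is nonnegative, so that $b$ forces it into $T$. Choose $b'\le b$ and $t$ with $|t|\le|b'|$ such that $b'$ forces $t\in T[b^{s,c},|c|]\setminus\dot T'$. Let $b''$ agree with $b$ on $|b|$, with $t-c$ on $[|b|,|t|)$, and with $b'$ on $[|t|,|b'|)$. Then $b''$ is nonnegative, $b''\sim b'$, and $t$ is an initial segment of $(b'')^{s,c}$.

Now build a strictly $\subseteq$-increasing continuous sequence $\Seq{b_i:i\le\kappa}$ such that $b_{i+1}$ handles all $(s,c)$ with $s\sim b_i$. Each step involves fewer than $\theta$ pairs. Since $|b_\kappa|$ has cofinality $\kappa$, every $t\sim b_\kappa$ equals $b_\kappa^{s,c}$ for some $i<\kappa$, $s\sim b_i$ and $c$. So $b_\kappa$ forces that $\dot T'$ has no element of length $|b_\kappa|$, and hence that $|\dot T'|<\theta$.
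\end{proof}

\begin{lem}\label{shift}
For unboundedly many $\rho<\theta$, we have $s\cat t\in T$ whenever $s,t\in T$ and $|s|=\rho$.
\end{lem}
\begin{proof}
Given $a\in\Tbb$ of length $\rho>0$, let $b\le a$ be the concatenation of $\omega$ copies of $a$. Assume $b\in T$, and let $s,t\in T$ with $|s|=\rho$. By extending $t$, we may write $t=t_0\cat t_1$ with $t_0\sim b$. Then $s\cat t_0\sim a\cat b=b\sim t_0$, so $s\cat t\sim t$.
\end{proof}

Let $S$ be the set of all $t\cat\Seq{0}$ where $t\in T$ does not take the value $0$. This is an antichain of $T$ of size $\theta$, and we order it lexicographically.

\begin{lem}\label{Sblocks}
In $\Vb_0$, assume $Y\subseteq S$ has size $\theta$ and $K$ is a linear order of size less than $\kappa$. Then there are sets $I_p\subseteq Y$ of size $\theta$, for $p\in K\times S$, such that $p<q$ implies $I_p<I_q$. In particular $K\times S$ embeds into $S$.
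\end{lem}
\begin{proof}
By Lemma \ref{frozen}, the downward closure of $Y$ includes some $T[s,k]$. Let $\mu=|K|$ and take $\rho\ge|s|+\mu$ as in Lemma \ref{shift}. The order $K$ embeds into the lexicographic power $\{k,k+1\}^\mu$, and elements of $T$ can be changed arbitrarily at $\mu$ places. So there are $s_a\in T[s,k]$ of length $\rho$ which increase lexicographically with $a\in K$.

The sequences $s_a\cat(t+k)$, for $(a,t)\in K\times S$, belong to $T[s,k]$. They are pairwise incomparable and are ordered like $K\times S$. Let $I_{(a,t)}$ be the set of elements of $Y$ which extend $s_a\cat(t+k)$. It has elements of unboundedly many lengths, so it has size $\theta$.
\end{proof}

From now on we identify the underlying set of $S$ with $\theta$, and $\Vb$ denotes the extension of $\Vb_0$ by
\[
\Col(\kappa,{<}\theta)\times\Add(\kappa,\Theta^+).
\]
In $\Vb$ the cardinal $\kappa$ is supercompact, $\theta=\kappa^+$, $\Theta^{<\kappa}=\Theta$ and $2^\kappa=2^\Theta=\Theta^+$. Note that $\Theta$ is now $\kappa^+$ or $\kappa^{+\omega+1}$, as in Section \ref{prelim}. The next definition isolates what we need from our linear orders.

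\begin{defn}
Let $J,J'$ be linear orders such that $|J|$ is regular and $\kappa<|J|\le|J'|$. We write $J\lhd J'$ if for every $Z\subseteq J'$ of size $|J|$ and every family $\Zc$ of at most $\kappa$ subsets of $J'$, there are nonempty sets $I_\alpha\subseteq Z$, for $\alpha\in J$, such that:
\begin{enumerate}
\item if $\alpha<_J\beta$ then $I_\alpha<I_\beta$ in $J'$;
\item each member of $\Zc$ which meets one $I_\alpha$ meets all of them.
\end{enumerate}
We call the sets $I_\alpha$ \emph{blocks}.
\end{defn}

\begin{lem}\label{ordinals}
If $\kappa<\nu\le\nu'$ are regular cardinals with their usual orders, then $\nu\lhd\nu'$.
\end{lem}
\begin{proof}
We may assume $Z$ has order type $\nu$. Remove from $Z$ all members of $\Zc$ which meet it in fewer than $\nu$ points. The remainder has type $\nu$, and each member of $\Zc$ which meets it is cofinal in it. Cut the remainder into $\nu$ consecutive intervals, each meeting all these members.
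\end{proof}

\begin{lem}\label{SS}
In $\Vb$, $S\lhd S$.
\end{lem}
\begin{proof}
Let $Z$ and $\Zc=\{Z_i:i<\kappa\}$ be given. By the $\theta$-chain condition they lie in $\Vb_0[g]$, where $g$ is generic for the product $R$ of the collapse and $\theta$ many of the Cohen factors. We find the blocks in $\Vb_0[g]$. Arrange $R$ as a product of length $\theta$, with supports of size less than $\kappa$, so that for inaccessible $\delta\in(\kappa,\theta)$ the initial part $R_\delta$ is a subset of $V_\delta$ with the $\delta$-chain condition.

Work in $\Vb_0$, and let $r\in R$ force $|\dot Z|=\theta$. For each inaccessible $\delta\in(\kappa,\theta)$ with $r\in R_\delta$, choose $\beta_\delta\ge\delta$ and $r_\delta\le r$ forcing $\beta_\delta\in\dot Z$. For $i<\kappa$ let
\[
O_{\delta,i}=\{w\rest\delta: w\le r_\delta \text{ and } w\Vdash\beta_\delta\in\dot Z_i\}.
\]
This set is open in $R_\delta$. Let $\mathcal A_{\delta,i}$ be maximal among its antichains. Choose $\delta'\in(\beta_\delta,\theta)$ such that $r_\delta\in R_{\delta'}$ and every element of every $O_{\delta,i}$ has a witness $w\in R_{\delta'}$.

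Both $r_\delta\rest\delta$ and $\Seq{\mathcal A_{\delta,i}:i<\kappa}$ belong to $V_\delta$. Since $\theta$ is Mahlo, they have constant values $r^*$ and $\Seq{\mathcal A_i:i<\kappa}$ on a set $\Sigma$ of size $\theta$. We may assume that the intervals $[\delta,\delta')$, for $\delta\in\Sigma$, are disjoint. Lemma \ref{Sblocks} gives sets $I^0_\alpha\subseteq\{\beta_\delta:\delta\in\Sigma\}$ of size $\theta$ which increase with $\alpha\in S$. We show that $r^*$ forces the sets
\[
I_\alpha=\{\beta_\delta\in I^0_\alpha: r_\delta\in g\}
\]
to be blocks. This suffices, because $r^*\le r$.

Clearly $I_\alpha\subseteq Z$. For any $v\le r^*$ and $\alpha\in S$, there is $\beta_\varepsilon\in I^0_\alpha$ such that the support of $v$ misses $[\varepsilon,\varepsilon')$. Then $v$ is compatible with $r_\varepsilon$. So each $I_\alpha$ is nonempty.

Suppose $Z_i$ contains a point $\beta_\delta$ of some block. Then $g$ meets $O_{\delta,i}$, so it contains some $w_0\in\mathcal A_i$. Given $v\le w_0$ and $\alpha\in S$, choose $\varepsilon$ as above. Then $v\rest\varepsilon\in O_{\varepsilon,i}$, with a witness $w\in R_{\varepsilon'}$. The conditions $v$ and $w$ are compatible, and $w$ forces $\beta_\varepsilon\in \dot I_\alpha\cap\dot Z_i$. By density, $Z_i$ meets every block.
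\end{proof}

\begin{lem}\label{full}
In $\Vb$ there is a $\Theta$-full normal measure on $\kappa$.
\end{lem}
\begin{proof}
Let $\chi=\Theta^+$. Write $\Vb=\Vb_1[g]$, where $g=\Seq{g_\alpha:\alpha<\chi}$ is the sequence of Cohen functions $g_\alpha:\kappa\to\kappa$. Let $i:\Vb\to N$ be the ultrapower by a normal fine measure on $[\Theta]^{<\kappa}$. The index set has size $\Theta$, so $|i(\kappa)|\le\chi$ and $i$ is continuous at $\chi$.

By elementarity $N=N_1[i(g)]$, where $i$ maps $\Vb_1$ elementarily into $N_1$, and $i(g)$ is $N_1$-generic for $i(\Add(\kappa,\chi))$. This forcing is $i(\kappa)$-closed in $N_1$, and $N$ is closed under $\Theta$-sequences. Hence $N_1$ is closed under $\Theta$-sequences from $\Vb$.

Let $\Seq{e_\alpha:\alpha<\chi}$ list the ordinals below $i(\kappa)$. Obtain $g'$ from $i(g)$ by changing the value of the $i(\alpha)$-th function at $\kappa$ to $e_\alpha$, for each $\alpha<\chi$. A maximal antichain in $N_1$ uses only coordinates below $i(\eta)$ for some $\eta<\chi$. At most $\Theta$ entries were changed there, so the change is effected by an automorphism in $N_1$. Therefore $g'$ is $N_1$-generic. No changed entry is in the domain of a condition of the form $i(p)$. So $i\rest\Vb_1$ lifts to $i':\Vb\to N_1[g']$, and $i'(g_\alpha)(\kappa)=e_\alpha$.

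Let $U$ be the normal measure derived from $i'$. Let $j:\Vb\to M$ be its ultrapower, and let $k:M\to N_1[g']$ be the factor map. The range of $k$ includes $i(\kappa)$. Using a bijection from $\kappa$ to $V_\kappa$, we see that it includes the transitive set $i'(V_\kappa)=V_{i(\kappa)}^{N_1}$. Hence $j(V_\kappa)=V_{i(\kappa)}^{N_1}$. A subset of this set of size at most $\Theta$ belongs to $N_1$, and has rank less than $i(\kappa)$ because $i(\kappa)$ is regular in $N_1$.
\end{proof}

\section{Minimal Orders in the Prikry Extension}\label{minimal}

Fix $U$ as in Lemma \ref{full}, and let $G\subseteq P$ be generic over $\Vb$. In $\Vb[G]$ we write $\lambda$ for $\kappa$ and $\lambda_n$ for $\kappa_n^+$. For $\alpha<\Theta$ choose $h_\alpha:\kappa\to\kappa$ in $\Vb$ with $[h_\alpha]=\alpha$, and put
\[
f_\alpha(n)=h_\alpha(\kappa_n).
\]
When $\alpha<\kappa^+$ we arrange that $h_\alpha(\gamma)<\gamma^+$ for all $\gamma$. If $\alpha<\beta$, then $f_\alpha(n)<f_\beta(n)$ for almost all $n$.

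Let $J\in\Vb$ be a linear order on a cardinal in the interval $(\kappa,\Theta]$. By fullness $J\in M$, so $J$ is represented by a function $\gamma\mapsto J^\gamma$. We take each $J^\gamma$ to be a linear order on a nonzero ordinal below $\bar\gamma$. If $J$ is $\kappa^{+k}$ with its usual order, we take $J^\gamma=\gamma^{+k}$.

\begin{defn}
For infinite $A\subseteq\omega$, let $X_A(J)$ be the set of $x\in\prod_{n\in A}J^{\kappa_n}$ such that, for some $\alpha\in J$, we have $x(n)=f_\alpha(n)$ for almost all $n\in A$. It is ordered lexicographically. Let $X_A=X_A(\kappa^+)$.
\end{defn}

\begin{lem}\label{basic}
$X_A(J)$ has size $|J|$ and density $\lambda$. If $J=\kappa^{+k}$, then its suborders of size at most $\lambda$ are $\sigma$-well ordered, and all of its larger suborders belong to $\Cc$.
\end{lem}
\begin{proof}
There are at most $\lambda$ finite initial segments. This gives the size, and shows that the density is at most $\lambda$. The density is not smaller, since $\lambda$ is a strong limit.

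Let $J=\kappa^{+k}$ and let $Y\subseteq X_A(J)$ have size at most $\lambda$. By the chain condition, the ordinals $\alpha$ associated with the elements of $Y$ lie in the range of an injection $e:\kappa\to J$ from $\Vb$. By normality, for almost all $\gamma$ the ordinals $h_{e(i)}(\gamma)$, for $i<\gamma$, are distinct. For $n\in A$ such that $\kappa_n$ has this property, let $Y_n$ consist of the $x\in Y$ which agree on $A\setminus n$ with some $f_{e(i)}$, $i<\kappa_n$. An element of $Y_n$ is determined by its restriction to $n+1$, so $Y_n$ is well ordered. The sets $Y_n$ cover $Y$.

It follows that every uncountable suborder contains $\omega_1$. A suborder of size greater than $\lambda$ is not $\sigma$-well ordered, because well ordered subsets have size at most $\lambda$.
\end{proof}

The next lemma is the source of all our embeddings. The idea is to map $\alpha$ to the first element of the block $I_\alpha$ which is consistent with the choices made so far. This element may have to be revised as the sequence $\Seq{\kappa_n:n\in\omega}$ is revealed, but for each $\alpha$ that happens only finitely often.

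\begin{lem}\label{embed}
Assume $J,J'\in\Vb$ are linear orders on cardinals in $(\kappa,\Theta]$, and $J\lhd J'$ in $\Vb$. In $\Vb[G]$, if $Y\subseteq X_A(J')$ has size $|J|$, then $X_{A\setminus m}(J)$ embeds into $Y$ for some $m\in\omega$.
\end{lem}
\begin{proof}
Let $\nu=|J|$, and recall that $A\in\Vb$. Since $\nu>\lambda$ is regular, there are $m_0\in\omega$, a sequence $a$ with domain $A\cap m_0$, and a set $Y_0\subseteq J'$ of size $\nu$, such that $a\cup (f_\beta\rest(A\setminus m_0))\in Y$ for all $\beta\in Y_0$. Let $p$ be any condition of length at least $m_0$ which forces this about names $\dot Y,\dot Y_0$. We will find $q\le p$ which forces the conclusion.

Work in $\Vb$. For at least $\nu$ many $\beta$ there is $p_\beta\le p$ forcing $\beta\in\dot Y_0$. There are only $\kappa$ stems. So we can find $Z\subseteq J'$ of size $\nu$ and a stem $s$ such that $p_\beta=(s,H_\beta,F_\beta)$ for all $\beta\in Z$. Let $m$ be the length of $s$, and let $\gamma_0,\dots,\gamma_{m-1}$ be its ordinals. We may also assume that the values $h_\beta(\gamma_i)$, for $i<m$, do not depend on $\beta\in Z$. Define
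\[
d_\beta(\gamma)=
\begin{cases}
(h_\beta(\gamma),F_\beta(\gamma)) & \text{if } \gamma\in H_\beta,\\
\emptyset & \text{otherwise.}
\end{cases}
\]
For a finite sequence $u\in V_\kappa$ of pairs $(\delta,v)$ with $\delta<\kappa$, let $Z_u$ be the set of $\beta\in Z$ such that $d_\beta(\delta)=v$ for each pair in $u$.

Apply $J\lhd J'$ to $Z$ and the sets $Z_u$ to get blocks $I_\alpha$. Call $u$ \emph{live} if $Z_u$ meets some block, and hence all blocks. The empty sequence is live. For live $u$ and $\alpha\in J$, let $\pi_u(\alpha)$ be the least ordinal in $Z_u\cap I_\alpha$, and let
\[
\Psi(u,\alpha)=[d_{\pi_u(\alpha)}]=\bigl(\pi_u(\alpha),[F_{\pi_u(\alpha)}]\bigr).
\]
By fullness $\Psi\in M$. Let $\gamma\mapsto\Psi_\gamma$ represent it, and write $\Psi^0_\gamma,\Psi^1_\gamma$ for the two components of $\Psi_\gamma$. Choose $F^*$ such that $[F^*]\in\Gamma$ includes every $[F_\beta]$, $\beta\in Z$.

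For almost all $\gamma$, the following hold for all live $u,u'\in V_\gamma$ and all $\xi,\xi'\in J^\gamma$.
\begin{enumerate}
\item[(a)] $\Psi_\gamma(u,\xi)$ is a pair, $\Psi^0_\gamma(u,\xi)\in (J')^\gamma$, and $\Psi^1_\gamma(u,\xi)\subseteq F^*(\gamma)$.
\item[(b)] If $\xi<\xi'$ in $J^\gamma$, then $\Psi^0_\gamma(u,\xi)<\Psi^0_\gamma(u',\xi')$ in $(J')^\gamma$.
\item[(c)] The sequence $u\cat(\gamma,\Psi_\gamma(u,\xi))$ is live.
\end{enumerate}
By \L o\'s's theorem, it is enough to check these at $\kappa$ in $M$. There (a) is clear, and (b) holds because the blocks increase. For (c) with $\xi=\alpha\in J$, the ordinal $j(\pi_u(\alpha))$ is a witness. It belongs to $j(Z_u\cap I_\alpha)$, and the function in $j(\Seq{d_\beta:\beta\in Z})$ with this index takes the value $\Psi(u,\alpha)$ at $\kappa$. The same computation gives the following.
\begin{enumerate}
\item[(d)] For each $\alpha\in J$ and almost all $\gamma$, we have $\Psi_\gamma(u,h_\alpha(\gamma))=d_{\pi_u(\alpha)}(\gamma)$ for all live $u\in V_\gamma$.
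\end{enumerate}
The function $\alpha\mapsto h_\alpha$ on $J$ is also in $M$. If $\gamma\mapsto \Delta_\gamma$ represents it, we have:
\begin{enumerate}
\item[(e)] For each $\alpha\in J$ and almost all $\gamma$, $\Delta_\gamma(h_\alpha(\gamma))=h_\alpha\rest\gamma$.
\end{enumerate}
Choose $H^*\in U$ such that (a)--(c) hold for all $\gamma\in H^*$ and $q=(s,H^*,F^*\rest H^*)$ extends $p$. Assume $q\in G$.

Let $x\in X_{A\setminus m}(J)$, and let $\alpha\in J$ be such that $x$ eventually agrees with $f_\alpha$. We first extend $x$ to $\tilde x\in\prod_{n\ge m}J^{\kappa_n}$. For $n\notin A$, let $n'$ be the next element of $A$. Put $\tilde x(n)=\Delta_{\kappa_{n'}}(x(n'))(\kappa_n)$ if this is an element of $J^{\kappa_n}$, and $\tilde x(n)=0$ otherwise. By (e), $\tilde x(n)=f_\alpha(n)$ for almost all $n$. For $n\in A$, the restriction $\tilde x\rest(n+1)$ depends only on $x\rest(n+1)$.

Starting with $u_m=\emptyset$, define
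\[
v_n=\Psi_{\kappa_n}(u_n,\tilde x(n)),\qquad u_{n+1}=u_n\cat(\kappa_n,v_n).
\]
By induction, $u_n$ is live and belongs to $V_{\kappa_n}$. Indeed, (c) shows that $u_{n+1}$ is live. By (a), the second component of $v_n$ is a subset of $F^*(\kappa_n)\in G_n$. So it belongs to $G_n$, and $u_{n+1}\in V_{\kappa_{n+1}}$.

By (d), for almost all $n$ we have $v_n=d_{\pi_{u_n}(\alpha)}(\kappa_n)$. For these $n$, the least ordinal in $Z_{u_n}\cap I_\alpha$ belongs to the smaller set $Z_{u_{n+1}}$, so $\pi_{u_{n+1}}(\alpha)=\pi_{u_n}(\alpha)$. Let $\beta=\beta(x)$ be the eventual value of $\pi_{u_n}(\alpha)$. It lies in every $Z_{u_n}$, so $d_\beta(\kappa_n)=v_n$ for \emph{all} $n\ge m$. Thus $G$ obeys $(H_\beta,F_\beta)$ at all $n\ge m$. Hence $p_\beta\in G$ and $\beta\in Y_0$. Moreover, $f_\beta(n)$ is the first component of $v_n$ for all $n\ge m$.

Suppose $x<x'$ first differ at $n\in A\setminus m$. The functions $f_{\beta(x)}$ and $f_{\beta(x')}$ agree below $m$ by the choice of $Z$. They agree at each $k\in A$ with $m\le k<n$, because the two recursions coincide through step $k$. By (b), $f_{\beta(x)}(n)<f_{\beta(x')}(n)$ in $(J')^{\kappa_n}$. So $x\mapsto a\cup (f_{\beta(x)}\rest(A\setminus m_0))$ is an embedding into $Y$.
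\end{proof}

\begin{lem}\label{one}
$X_\omega(S)$ embeds into each of its suborders of size $\lambda^+$.
\end{lem}
\begin{proof}
By Lemmas \ref{SS} and \ref{embed}, such a suborder contains a copy of $X_{\omega\setminus m}(S)$ for some $m$, and hence for all large $m$. By Lemma \ref{Sblocks}, $K\times S$ embeds into $S$ for every linear order $K\in V_\kappa$. These embeddings belong to $M$. So for all large $m$, the order $K\times S^{\kappa_m}$ embeds into $S^{\kappa_m}$ for every linear order $K\in V_{\kappa_m}$ from $\Vb$. In particular, there is an embedding $e:\prod_{n\le m}S^{\kappa_n}\to S^{\kappa_m}$.

Replace the first $m+1$ coordinates of $x\in X_\omega(S)$ by the single coordinate $e(x\rest(m+1))$, placed at $m$. This embeds $X_\omega(S)$ into $X_{\omega\setminus m}(S)$.
\end{proof}

\begin{lem}\label{three}
Assume $\Theta=\kappa^{+\omega+1}$, and let $L$ be the ordered sum $X^1+X^2+\cdots$, where $X^k=X_\omega(\kappa^{+k})$. Then $L\in\Cc$, and $L$ has size $\lambda^{+\omega}$ and density $\lambda$. It embeds into each of its suborders of size $\lambda^{+\omega}$.
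\end{lem}
\begin{proof}
The first assertions follow from Lemma \ref{basic}. Let $L'\subseteq L$ have size $\lambda^{+\omega}$. Each $X^l$ is smaller than $L'$, so there are $l_1<l_2<\cdots$ with $|L'\cap X^{l_k}|\ge\lambda^{+(k+1)}$. By Lemmas \ref{ordinals} and \ref{embed}, $L'\cap X^{l_k}$ contains a copy of $X_{\omega\setminus m}(\kappa^{+(k+1)})$ for some $m$.

The well order $\prod_{n\le m}\kappa_n^{+k}$ embeds into $\kappa_m^{+(k+1)}$. Merging the first $m+1$ coordinates as in the previous proof, we embed $X^k$ into $X_{\omega\setminus m}(\kappa^{+(k+1)})$, and so into $L'\cap X^{l_k}$. The union of these embeddings maps $L$ into $L'$.
\end{proof}

\section{A Basis at $\lambda^+$}\label{basis}

We now show that every linear order covered by Theorem \ref{main}(2) contains either $\lambda^+$ or a large piece of some $X_A$. The main tool is a uniformization property of $\Seq{f_\alpha:\alpha<\lambda^+}$. We begin with an analysis of names.

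Let $\vec\gamma=\Seq{\gamma_0,\dots,\gamma_n}$. A \emph{code} for $\vec\gamma$ is a function from a maximal antichain of $Q(\vec\gamma)$ into $\gamma_n^+$. If $\vec\gamma=\Seq{\kappa_0,\dots,\kappa_n}$, the \emph{value} of a code is the ordinal which it assigns to the element of its domain in $G_{-1}\times\dots\times G_{n-1}$.

\begin{lem}\label{codes}
Let $\dot y$ be a $P$-name for an element of $\prod_n\lambda_n$. There are codes $\Seq{\sigma_{\vec\gamma}}_{\vec\gamma}\in\Vb$ such that $P$ forces $\dot y(n)$ to be the value of $\sigma_{\kappa_0,\dots,\kappa_n}$ for almost all $n$.
\end{lem}
\begin{proof}
Call $c\in\Col(\bar\gamma_n,{<}\kappa)$ \emph{good for $\vec\gamma$} if there are a constraint $(H,F)$ and a code $\sigma$ with the following property: for each $r$ in the domain of $\sigma$, the condition $(r,(c,H,F))\in Q(\vec\gamma)\times P_{\bar\gamma_n}$ forces $\dot y(n)=\sigma(r)$. By Lemma \ref{prikry}(2), the good conditions form a dense open set.

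Only $\delta$ sequences $\vec\gamma$ end in a given $\delta$. So by (C2), there is a constraint $(H_1,F_1)$ such that, for $\delta\in H_1$, the condition $F_1(\delta)$ is good for all of them. Choose witnesses $(H_{\vec\gamma},F_{\vec\gamma})$ and $\sigma_{\vec\gamma}$, with $\sigma_{\vec\gamma}$ arbitrary when $\vec\gamma$ does not end in $H_1$. Let $(H_2,F_2)$ be obtained from these constraints by (C1).

For almost all $n$, the filter $G$ obeys both $(H_1,F_1)$ and $(H_2,F_2)$ at all $k\ge n$. For such $n$, let $\vec\gamma=\Seq{\kappa_0,\dots,\kappa_n}$, and let $r$ be the element of the domain of $\sigma_{\vec\gamma}$ selected by $G$. Then $(r,(F_1(\kappa_n),H_{\vec\gamma},F_{\vec\gamma}))\in G$.
\end{proof}

\begin{lem}\label{uniform}
In $\Vb[G]$, let $y_\alpha\in\prod_n\kappa_{n+1}$ for $\alpha<\lambda^+$. Then there are functions $\Phi_n:\lambda_n\to\kappa_{n+1}$ such that, for each $\alpha<\lambda^+$, we have $y_\alpha(n)=\Phi_n(f_\alpha(n))$ for almost all $n$.
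\end{lem}
\begin{proof}
Fix a sequence of names in $\Vb$, and apply Lemma \ref{codes} to the shifted sequences $n+1\mapsto\dot y_\alpha(n)$. We get codes $\sigma^\alpha_{\vec\gamma}$ such that $y_\alpha(n)$ is the value of $\sigma^\alpha_{\kappa_0,\dots,\kappa_{n+1}}$ for almost all $n$. We may assume that $\sigma^\alpha_{\vec\gamma\cat\delta}$ maps into $\delta$. By the $\delta$-chain condition, it then belongs to $V_\delta$.

By normality, $\sigma^\alpha_{\vec\gamma\cat\delta}$ has a constant value $\tau^\alpha_{\vec\gamma}\in V_\kappa$ for almost all $\delta$. Taking a diagonal intersection, we see that for each $\alpha$ and almost all $n$,
\[
\sigma^\alpha_{\kappa_0,\dots,\kappa_{n+1}}=\tau^\alpha_{\kappa_0,\dots,\kappa_n}.
\]
Let $t_\alpha(\gamma)\in V_\kappa$ be the function $\vec\gamma\mapsto\tau^\alpha_{\vec\gamma}$, restricted to the sequences which end in $\gamma$. By fullness, the function $\alpha\mapsto[t_\alpha]$ on $\kappa^+$ belongs to $M$. If $\gamma\mapsto\Lambda_\gamma$ represents it, then for each $\alpha$ we have $\Lambda_\gamma(h_\alpha(\gamma))=t_\alpha(\gamma)$ for almost all $\gamma$.

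Let $\Phi_n(\xi)$ be the value of $\Lambda_{\kappa_n}(\xi)(\kappa_0,\dots,\kappa_n)$ if this is a code for $\Seq{\kappa_0,\dots,\kappa_{n+1}}$ with value below $\kappa_{n+1}$. Let $\Phi_n(\xi)=0$ otherwise.
\end{proof}

Recall that a \emph{scale} in a product of regular cardinals is a sequence which is increasing and cofinal under eventual domination.

\begin{lem}\label{scale}
In $\Vb[G]$, $\Seq{f_\alpha:\alpha<\lambda^+}$ is a scale in $\prod_n\lambda_n$. If $E_n\subseteq\lambda_n$ are clubs, then there are $\lambda^+$ many $\alpha<\lambda^+$ such that $f_\alpha(n)\in E_n$ for almost all $n$.
\end{lem}
\begin{proof}
Given $y\in\prod_n\lambda_n$, take codes as in Lemma \ref{codes}. Let $b(\delta)<\delta^+$ exceed all ordinals in the ranges of the $\sigma_{\vec\gamma}$ such that $\vec\gamma$ ends in $\delta$. Then $[b]<\kappa^+$, and $f_{[b]}$ eventually dominates $y$.

So for each $\beta<\lambda^+$ there is $\beta'>\beta$ such that $E_n$ meets $[f_\beta(n),f_{\beta'}(n))$ for almost all $n$. By the chain condition, $\lambda^+$ many $\alpha$ are closed under $\beta\mapsto\beta'$ and have cofinality $\omega_1$ in $\Vb$. Fix such an $\alpha$, and an increasing sequence $\Seq{\beta_i:i<\omega_1}\in\Vb$ cofinal in it. By \L o\'s's theorem, for almost all $n$ the sequence $\Seq{f_{\beta_i}(n):i<\omega_1}$ increases to $f_\alpha(n)$.

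For each $i$ there are $i'>i$ and $n_i$ such that $E_n$ meets $[f_{\beta_i}(n),f_{\beta_{i'}}(n))$ for all $n\ge n_i$. The number $n_i$ is constant for uncountably many $i$. So for almost all $n$, the club $E_n$ is unbounded in $f_\alpha(n)$.
\end{proof}

The next lemma uses no special property of our model.

\begin{lem}\label{reduce}
Assume $\nu<\lambda$ is regular and uncountable, and $L$ is a linear order of size $\lambda^+$ which contains neither $\nu^*$ nor $\lambda^+$. Then there are $L_0,B\subseteq L$ with $|L_0|=\lambda^+$ and $|B|\le\lambda$, such that an element of $B$ lies strictly between any two elements of $L_0$.
\end{lem}
\begin{proof}
Enumerate $L$ as $\{a_\alpha:\alpha<\lambda^+\}$. For $\delta<\lambda^+$ of cofinality $\nu$, the set $\{a_\beta:\beta<\delta,\ a_\beta>a_\delta\}$ has a coinitial subset of size less than $\nu$. On a stationary set $\Sigma$, the indices of these subsets lie below a fixed $\rho<\min\Sigma$. Let $B=\{a_\beta:\beta<\rho\}$.

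If $\delta<\varepsilon$ are in $\Sigma$ and $a_\varepsilon<a_\delta$, then an element of $B$ lies strictly between them. So the points $a_\delta$, $\delta\in\Sigma$, in any one cut of $B$ increase with $\delta$, and there are at most $\lambda$ of them. Hence $\lambda^+$ cuts are occupied. Let $L_0$ contain one such point from each.
\end{proof}

\begin{lem}\label{canonical}
In $\Vb[G]$, let $L$ be a linear order of size $\lambda^+$ which omits $\lambda^+$, and omits $\nu^*$ for some $\nu<\lambda$. Then for some infinite $A\subseteq\omega$, a suborder of $X_A$ of size $\lambda^+$ embeds into $L$.
\end{lem}
\begin{proof}
We may assume $\nu$ is regular and uncountable. Take $L_0$ and $B$ from Lemma \ref{reduce}. Let $\hat L$ be the complete linear order of initial segments of $L$, and identify $x\in L$ with $\{y:y\le x\}$. Then $\hat L$ also omits $\nu^*$, so each of its subsets has a coinitial subset of size less than $\nu$. For $z\in\hat L$, let $\cf(z)$ be the cofinality of the set of its predecessors. Fix an increasing sequence $\Seq{c_z(\xi):\xi<\cf(z)}$ cofinal in that set. Throughout the proof, $n$ ranges over a final segment of $\omega$ on which $\nu<\kappa_n=\kappa_n^{<\nu}$.

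A \emph{filtration} is an increasing sequence $D=\Seq{D_n}_n$ of subsets of $\hat L$ such that $|D_n|\le\kappa_n$, each $D_n$ is closed under arbitrary infima, and $B\subseteq\bigcup_nD_n$. Filtrations are compared by inclusion at every $n$. Since $\kappa_n^{<\nu}=\kappa_n$, we can enlarge a filtration by any $\kappa_n$ points at each level $n$. The \emph{profile} of $x\in L_0$ over $D$ is the sequence $\Seq{\min\{z\in D_n:z\ge x\}}_n$.

First we find a filtration $D$ such that, for every filtration $D'\supseteq D$, there are $\lambda^+$ many $x\in L_0$ with the same profile over $D$ and $D'$. Suppose there is none. Build an increasing sequence of filtrations $\Seq{D^i:i<\nu}$ such that at most $\lambda$ many points have the same profile over $D^i$ and $D^{i+1}$. For fixed $x$, each coordinate of the profile is nonincreasing in $i$, and hence eventually constant. Since $\nu$ is regular and uncountable, the whole profile is eventually constant. So $L_0$ is a union of $\nu$ sets of size at most $\lambda$, which is impossible.

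Fix such a $D$, and let $\Seq{z_n(x)}_n$ be the profile of $x$ over $D$. Call $x$ \emph{$D'$-stable} if it has the same profile over $D'$. Distinct points of $L_0$ are separated by $B$, so their profiles are eventually different. Hence at most $\lambda$ points have an eventually constant profile, and we remove them from $L_0$. Now $x<z_n(x)$ for all $x\in L_0$ and all $n$. Note that $x$ is $D'$-stable exactly when $D'_n$ misses $[x,z_n(x))$ for all $n$.

Next we determine the cofinalities in a stable profile. If $\cf(z_n(x))\le\kappa_{n+1}$, let $p_x(n)$ be the least $\xi$ with $x\le c_{z_n(x)}(\xi)$. Otherwise let $p_x(n)=0$. Apply Lemma \ref{uniform} to the functions $p_x$, and let $W_n$ be the ranges of the resulting maps. Then $|W_n|\le\lambda_n$, and for each $x\in L_0$ we have $p_x(n)\in W_n$ for almost all $n$. Take a filtration $D^*\supseteq D$ such that $D^*_n$ contains the following points for each $z\in D_n$:
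\begin{itemize}
\item all $c_z(\xi)$, if $\cf(z)\le\kappa_n$;
\item $c_z(\sup(W_n\cap\cf(z)))$, if $\lambda_n<\cf(z)\le\kappa_{n+1}$;
\item a point below $z$ which bounds $\{w\in D_{n+1}:w<z\}$, if $\cf(z)>\kappa_{n+1}$.
\end{itemize}
Suppose $x$ is $D^*$-stable. The first clause gives $\cf(z_n(x))\ge\lambda_n$ for all $n$. The second excludes $\lambda_n<\cf(z_n(x))\le\kappa_{n+1}$ for almost all $n$. The third gives $z_{n+1}(x)=z_n(x)$ whenever $\cf(z_n(x))>\kappa_{n+1}$. Let
\[
A(x)=\{n:\cf(z_n(x))=\lambda_n\}.
\]
Then $z_{n+1}(x)=z_n(x)$ for almost all $n\notin A(x)$, so $A(x)$ is infinite. For $n\in A(x)$ we have $z_{n+1}(x)<z_n(x)$, since their cofinalities differ.

For each $\alpha<\lambda^+$, enlarge $D^*$ by putting $c_z(f_\alpha(n))$ into level $n$ whenever $z\in D_n$ and $\cf(z)=\lambda_n$. Choose $x_\alpha\in L_0$ stable for the enlarged filtration. Then $x_\alpha$ is $D^*$-stable, and
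\begin{equation}\label{above}
c_{z_n(x_\alpha)}(f_\alpha(n))<x_\alpha\qquad\text{for all } n\in A(x_\alpha).
\end{equation}
Since $|D_{n+1}|\le\kappa_{n+1}$, Lemma \ref{uniform} gives functions $\Phi_n:\lambda_n\to D_{n+1}$ such that, for each $\alpha$ and almost all $n$,
\begin{equation}\label{next}
z_{n+1}(x_\alpha)=\Phi_n(f_\alpha(n)).
\end{equation}
Since $|D_n|<\lambda_n$, there is a club $E_n\subseteq\lambda_n$ with the following property. If $\xi<\eta\in E_n$, $z\in D_n$, $\cf(z)=\lambda_n$ and $\Phi_n(\xi)<z$, then $\Phi_n(\xi)\le c_z(\eta)$.

Use Lemma \ref{scale} and the pigeonhole principle to find $Y\subseteq\lambda^+$ of size $\lambda^+$, $m\in\omega$ and an infinite $A\subseteq\omega\setminus m$, such that the following hold for all $\alpha\in Y$.
\begin{itemize}
\item $A(x_\alpha)\setminus m=A$, and $z_m(x_\alpha)$ does not depend on $\alpha$.
\item For all $n\ge m$, equation \eqref{next} holds and $f_\alpha(n)\in E_n$.
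\item For all $n\ge m$ outside $A$, $z_{n+1}(x_\alpha)=z_n(x_\alpha)$.
\end{itemize}
Let $\alpha,\beta\in Y$ be distinct, and let $n$ be the first element of $A$ at which $f_\alpha$ and $f_\beta$ differ, say $f_\beta(n)<f_\alpha(n)$. By induction, $z_k(x_\alpha)=z_k(x_\beta)$ for $m\le k\le n$. The step from $k$ to $k+1$ uses \eqref{next} if $k\in A$, and the last clause if $k\notin A$.

Let $z=z_n(x_\alpha)=z_n(x_\beta)$. We have $\Phi_n(f_\beta(n))=z_{n+1}(x_\beta)<z$. So the choice of $E_n$ and \eqref{above} give
\[
x_\beta\le\Phi_n(f_\beta(n))\le c_z(f_\alpha(n))<x_\alpha.
\]
Thus $f_\alpha\rest A\mapsto x_\alpha$, for $\alpha\in Y$, is an embedding into $L$.
\end{proof}

The following theorem of ZFC shows that the basis cannot be made smaller.

\begin{prop}\label{optimal}
Let $\lambda$ be any singular cardinal of countable cofinality. There are $2^{\aleph_0}$ linear orders of size $\lambda^+$, none containing $\omega_1^*$ or $\lambda^+$, such that no linear order of size $\lambda^+$ embeds into two of them.
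\end{prop}
\begin{proof}
By Shelah's theorem \cite{shelah}, there are increasing regular cardinals $\lambda_n$ with supremum $\lambda$, and a scale $\Seq{f_\alpha:\alpha<\lambda^+}$ in $\prod_n\lambda_n$. For infinite $A\subseteq\omega$, let $K_A=\{f_\alpha\rest A:\alpha<\lambda^+\}$. This order has density at most $\lambda$, so it omits $\lambda^+$. It omits $\omega_1^*$ because, along a decreasing $\omega_1$-sequence, the coordinates would one after another become eventually constant.

There is an almost disjoint family of size $2^{\aleph_0}$. So it suffices to show that if $A\cap B$ is finite and $Y\subseteq K_A$ has size $\lambda^+$, then there is no embedding $e:Y\to K_B$. Suppose there is one.

Fix $n\in A\setminus B$, and let $n'$ be the next element of $B$. For $t\in\prod_{k\in A\cap n}\lambda_k$, let $Y_t=\{x\in Y:t\subseteq x\}$. If the values $x(n)$, for $x\in Y_t$, are unbounded in $\lambda_n$, then $Y_t$ has cofinality $\lambda_n$. The nondecreasing map $x\mapsto e(x)\rest n$ takes fewer than $\lambda_n$ values, so it is constant on a final segment of $Y_t$. On this final segment $x\mapsto e(x)(n')$ is nondecreasing. It is therefore bounded in $\lambda_{n'}$, as $\lambda_n<\lambda_{n'}$.

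There are fewer than $\lambda_n$ sequences $t$, and only finitely many $n$ correspond to each $n'$. So there are $g,g'\in\prod_n\lambda_n$ such that, for all $x\in Y$ and $n\in A\setminus B$,
\[
x(n)>g(n)\quad\text{implies}\quad e(x)(n')\le g'(n').
\]
All but $\lambda$ many $x\in Y$ eventually dominate $g$ on $A$. For these $x$, the sequence $e(x)$ fails to eventually dominate $g'$ on $B$. At most $\lambda$ elements of $K_B$ fail to do so, which contradicts the injectivity of $e$.
\end{proof}

In $\Vb[G]$ we may use the scale of Lemma \ref{scale}, and then $K_A\subseteq X_A$ belongs to $\Cc$. So the number $2^{\aleph_0}$ is optimal there even for members of $\Cc$.

We can now finish the proofs of Theorems \ref{main} and \ref{second}. For the first take $\Theta=\theta$, and for the second take $\Theta=\theta^{+\omega+1}$. In $\Vb[G]$, the cardinal $\lambda$ is a strong limit, equal to $\aleph_\omega$ or $\aleph_{\omega^2}$ respectively. Lemmas \ref{basic} and \ref{one} show that $X_\omega(S)$ witnesses (1).

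For (2), Lemma \ref{basic} shows that each $X_A$ is a member of $\Cc$ of size $\lambda^+$ and density $\lambda$. Let $L$ have size $\lambda^+$, and assume it omits $\lambda^+$ and some $\nu^*$ with $\nu<\lambda$. By Lemma \ref{canonical}, $L$ contains a copy of a suborder of some $X_A$ of size $\lambda^+$. By Lemmas \ref{ordinals} and \ref{embed}, this suborder contains a copy of $X_{A\setminus m}$ for some $m$. The remaining assertion of Theorem \ref{second} is Lemma \ref{three}.

\end{document}
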